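# A short proof of the characterization of constant-function market makers and their equivalence with prediction markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo, Papireddygari and Waggoner characterized constant-function market makers by axioms on trades and showed that they are equivalent to cost-function prediction markets. We prove both results with three short lemmas and a single construction. The only outside facts used are the intermediate value theorem and the continuity of finite concave functions. The same argument gives their characterization for nonnegative reserves. We also show that three conventions used in the original proof must be part of the statement.

## 1. Previous work and what is new

The theorem below is due to Frongillo, Papireddygari and Waggoner [FPW]. It consists of their characterization (Proposition 1 and Theorem 1) and their equivalence (Theorems 2 and 3). Numbering and remarks on wording refer to the arXiv text.

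I know of no other proof of the full result. Schlegel, Kwaśnicki and Mamageishvili [SKM] and Bichuch and Feinstein [BF] assume that a trading function is given. Angeris et al. [A+] build a canonical concave trading function from a reachable set that is assumed to be convex. Goyal et al. [G+] give a correspondence with prediction markets that treats cash as an additional asset. Assmann and Degenbaev [AD] derive an invariant from swap axioms, but these include a unit invariance that forces a weighted geometric mean.

The proof in [FPW] takes eight lemmas and an internal claim. It constructs a translation-invariant function three separate times. It also uses supergradients, supporting hyperplanes and a continuity theorem of Crouzeix. The contribution here is a simpler proof, which constructs that function once, directly from the axioms, and reads everything else from it.

| Step | In [FPW] | Here |
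|---|---|---|
| The reachable set never changes | Induction, splitting trades into positive and negative parts (Lemma 1) | Nested sets that meet each diagonal line once are equal |
| Concave potential | Convexity of an upper set, then a supremum construction (Lemmas 2, 7, 8) | Demand responsiveness gives the concavity inequality directly |
| Liquidation | Supergradients and supporting hyperplanes (Lemmas 9, 11) | Rescale one vector |
| One potential for all initial reserves | Separate proofs of monotonicity, quasiconcavity and continuity (Lemma 10) | One sign identity |
| Potential to cost function | A further construction and convexity proof (Theorem 3) | Reflect the function already built |

Several ingredients are borrowed. Measuring distance to a set along a fixed bundle is the idea behind benefit functions [Lu], risk measures [ADEH] and utility-based market makers [CP]. Labelling an indifference surface by its point on the diagonal goes back to Wold [W]. Both devices appear in [FPW]. So does the use of the intermediate value theorem to compare two surfaces, which there serves only to prove monotonicity. The check of (D) in Lemma 2 and the proof of part (c) were already short in [FPW], and I follow them.

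## 2. Statement

Vectors are compared coordinatewise, and $x\gneq y$ means $x\ge y$ and $x\ne y$. Let $\mathbf 1=(1,\dots,1)$. A real function $f$ is:

- *increasing* if $x\gneq y$ implies $f(x)>f(y)$;
- *$\mathbf 1$-invariant* if $f(x+t\mathbf 1)=f(x)+t$ for all $x$ and $t$;
- *quasiconcave* if every set $\{f\ge t\}$ is convex;
- *admissible* if it is increasing, continuous and quasiconcave.

Every concave function $\mathbb R^n\to\mathbb R$ is continuous [R, Corollary 10.1.1]. Hence increasing concave functions on $\mathbb R^n$ are admissible.

**Markets.** A market has a set $\Omega\subseteq\mathbb R^n$ of initial reserves and, at each history $h$, a set $V(h)\subseteq\mathbb R^n$ of valid trades containing $0$. The histories are generated as follows: $(q)$ is a history for each $q\in\Omega$, and appending $r\in V(h)$ to a history $h$ gives a history $h\oplus r$. The current reserves $q_h$ are the sum of the entries of $h$. Write
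$$R(h)=q_h+V(h)$$
for the set of reserves reachable in one trade.

The axioms, each required at every history, are these.

- **(N) No dominated trades.** No $r,r'\in V(h)$ satisfy $r'\gneq r$.
- **(L) Liquidation.** For all $a,b\gneq0$ there is $\beta\ge0$ with $a-\beta b\in V(h)$.
- **(P) Path independence.** If $r\in V(h)$ and $r'\in V(h\oplus r)$, then $r+r'\in V(h)$.
- **(D) Demand responsiveness.** Let $a,b\ge0$, not both zero, and let $\alpha,\beta>0$. If $a-b\in V(h)$ and $\alpha a-\beta b\in V(h\oplus(a-b))$, then $\beta\le\alpha$.

*Strong path independence* is (P) together with:

- **(S)** $V(h)$ depends only on $q_h$, and $q_h\in\Omega$.

Three conventions are explicit here: the zero trade is valid, strong path independence includes (P), and (D) excludes $a=b=0$. The proof in [FPW] uses all three. Section 5 shows that the theorem is false without them and that they lose no true case.

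**CFMMs and prediction markets.** For $\varphi:\mathbb R^n\to\mathbb R$, put
$$T_\varphi(x)=\{r:\varphi(x+r)=\varphi(x)\}.$$
A market is a *constant-function market maker* (CFMM) with potential $\varphi$ if $V(h)=T_\varphi(q_h)$ for all $h$.

A *cost function* is a convex, increasing, $\mathbf 1$-invariant function $C:\mathbb R^n\to\mathbb R$. At reserves $x$, its prediction market charges $C(-x-r)-C(-x)$ for the trade $r$. One unit of cash is the bundle $\mathbf 1$, so the net trades on offer are
$$M_C(x)=\bigl\{r+\bigl(C(-x-r)-C(-x)\bigr)\mathbf 1:\ r\in\mathbb R^n\bigr\}.$$

**Theorem** ([FPW]).

**(a)** A market with $\Omega=\{q\}$ satisfies (N), (L), (P), (D) if and only if it is a CFMM with an increasing concave potential.

**(b)** A market with $\Omega=\mathbb R^n$ satisfies (N), (L), (P), (D), (S) if and only if it is a CFMM with an admissible potential.

**(c)** If $C$ is a cost function, then $\varphi(x)=-C(-x)$ is increasing and concave, and $T_\varphi(x)=M_C(x)$ for all $x$.

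**(d)** If $\varphi:\mathbb R^n\to\mathbb R$ is admissible and $q\in\mathbb R^n$, then
$$C(x)=\inf\{c:\varphi(c\mathbf 1-x)\ge\varphi(q)\}$$
is a cost function. Moreover, $M_C(q_h)=T_\varphi(q_h)$ at every history $h$ of the CFMM with potential $\varphi$ started at $q$.

In [FPW], part (d) is stated for the special case of increasing concave $\varphi$.

## 3. Proof

The two trades in (D) move the reserves from $x$ to $y=x+a-b$ and then to $z=y+\alpha a-\beta b$. These points satisfy
$$z=(1+\alpha)y-\alpha x+(\alpha-\beta)b. \tag{1}$$

**Lemma 1.** *Assume (N), (L), (P), (D). For each $q\in\Omega$ there is an increasing, concave, $\mathbf 1$-invariant function $f_q:\mathbb R^n\to\mathbb R$ such that $R(h)=\{f_q=0\}$ for every history $h$ starting at $q$.*

*Proof.* Each set $R(h)$ meets each line $x+\mathbb R\mathbf 1$ exactly once. For existence, apply (L) with $b=\mathbf 1$ and $a=x-q_h+c\mathbf 1$, where $c$ is large. Uniqueness follows from (N).

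Axiom (P) says that $R(h\oplus r)\subseteq R(h)$. Both sets meet each of these lines exactly once, so they are equal. Thus $R(h)$ is the same set $R_q$ for all histories starting at $q$. Define $f=f_q$ by
$$x-f(x)\mathbf 1\in R_q .$$
Then $f$ is $\mathbf 1$-invariant and has zero set $R_q$. It is increasing, since $x\gneq y$ and $f(x)\le f(y)$ would give $x-f(x)\mathbf 1\gneq y-f(y)\mathbf 1$, contrary to (N).

Concavity is the inequality
$$f\bigl((1+\alpha)y-\alpha x\bigr)\le(1+\alpha)f(y)-\alpha f(x)\qquad(x,y\in\mathbb R^n,\ \alpha>0), \tag{2}$$
as one sees by writing $y=(u+\alpha x)/(1+\alpha)$. Adding a multiple of $\mathbf 1$ to $x$ or to $y$ changes both sides of (2) equally. So we may assume $x,y\in R_q$, and then the right side is $0$.

Write $y-x=a-b$ with $a,b\gneq0$. Trade from $q$ to $x$ and then to $y$. By (L), some point $z=y+\alpha a-\beta b$ with $\beta\ge0$ lies in $R_q$. We have $\beta\le\alpha$, by (D) if $\beta>0$ and trivially otherwise. Now (1) gives $(1+\alpha)y-\alpha x\le z$, so the left side of (2) is at most $f(z)=0$. ∎

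**Lemma 2.** *A CFMM with an admissible potential $\varphi$ satisfies (N), (L), (P), (D).*

*Proof.* Axiom (P) is immediate, and (N) holds because $\varphi$ is increasing. Let $x=q_h$.

(D) The points $x,y,z$ have equal potential, and $b\neq0$ because otherwise $y\gneq x$. By (1) and quasiconcavity,
$$\varphi\Bigl(y+\frac{\alpha-\beta}{1+\alpha}\,b\Bigr)=\varphi\Bigl(\frac{z+\alpha x}{1+\alpha}\Bigr)\ge\varphi(y).$$
Since $\varphi$ is increasing, $\beta\le\alpha$.

(L) Since $\varphi(x-b)<\varphi(x)$, continuity gives $t\in(0,1)$ with $\varphi(x+ta-b)<\varphi(x)$. The point $x+ta-b$ lies on the segment from $x$ to $x+a-b/t$, so quasiconcavity forces $\varphi(x+a-b/t)<\varphi(x)$. Also $\varphi(x+a)>\varphi(x)$. The intermediate value theorem gives $\beta\in(0,1/t)$ with $\varphi(x+a-\beta b)=\varphi(x)$. ∎

**Lemma 3.** *Assume (N), (L), (P), (D), (S), and put $\varphi(q)=-f_q(0)$ for $q\in\Omega$. Then*
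$$\operatorname{sgn}\bigl(\varphi(x)-\varphi(q)\bigr)=\operatorname{sgn}f_q(x)\qquad(q,x\in\Omega). \tag{3}$$

*Proof.* If $z\in R_q$, then (S) gives $z\in\Omega$ and $R_z=R_q$. So any two of these sets that meet are equal.

Consider the continuous function $g=f_q-f_x$ on $\mathbb R^n$. If $g(y)=0$ for some $y$, then $y-f_q(y)\mathbf 1$ lies in both $R_q$ and $R_x$. In that case $R_q=R_x$ and $g\equiv0$. By the intermediate value theorem, $g$ therefore has the same sign everywhere. Finally, $g(0)=\varphi(x)-\varphi(q)$, and $g(x)=f_q(x)$ because $x\in R_x$. ∎

**Proof of the Theorem.** Lemma 2 gives the "if" directions of (a) and (b), since (S) is immediate for a CFMM with $\Omega=\mathbb R^n$.

**(a)** By Lemma 1, $R(h)=\{f_q=0\}$, and this set contains $q_h$. So $f_q$ is the required potential.

**(b)** Take $\varphi$ from Lemma 3. By (S) and (3), $R(h)=R_{q_h}=\{\varphi=\varphi(q_h)\}$, so $\varphi$ is a potential. If $x\gneq q$, then $f_q(x)>f_q(q)=0$, so $\varphi(x)>\varphi(q)$.

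Since $f_{t\mathbf 1}(t\mathbf 1)=0$, we have $\varphi(t\mathbf 1)=t$. Hence (3) gives
$$\{\varphi\ge t\}=\{f_{t\mathbf 1}\ge0\},\qquad \{\varphi\le t\}=\{f_{t\mathbf 1}\le0\}.$$
Both sets are closed, so $\varphi$ is continuous. The first is convex, so $\varphi$ is quasiconcave.

**(c)** The reflection $C\mapsto-C(-\,\cdot)$ exchanges cost functions with increasing, concave, $\mathbf 1$-invariant functions. The charge for $r$ at $x$ is $\varphi(x)-\varphi(x+r)$. Adding this multiple of $\mathbf 1$ to $r$ gives a trade that preserves $\varphi$. Conversely, a trade that preserves $\varphi$ has charge zero. Hence $M_C(x)=T_\varphi(x)$.

**(d)** Start the CFMM at $q$. Lemmas 2 and 1 give $f=f_q$ with $\{f=0\}=\{\varphi=\varphi(q)\}$. The strictly increasing function $c\mapsto\varphi(c\mathbf 1-x)$ therefore takes the value $\varphi(q)$ at $c=-f(-x)$. So $C(x)=-f(-x)$, which is a cost function. By (c), $M_C(q_h)=T_f(q_h)$. This equals $T_\varphi(q_h)$ because $q_h$ lies in the common level set. ∎

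## 4. Two by-products

### Nonnegative reserves

Let $O$ be the open positive orthant. The bounded reserves axiom is:

- **(B)** $O\subseteq\Omega$, and $q_h\ge0$ for every history $h$.

For a potential defined only on $O$, a CFMM means a market with $R(h)=\{y\in O:\varphi(y)=\varphi(q_h)\}$.

**Corollary** ([FPW, Theorem 4]). *Let $n\ge2$. A market satisfies (N), (L), (P), (D), (S), (B) if and only if $\Omega=O$ and it is a CFMM with an admissible potential $\varphi:O\to\mathbb R$ such that*
$$\lim_{s\downarrow0}\varphi(w+s\mathbf 1)=\lim_{s\downarrow0}\varphi(s\mathbf 1)\qquad\text{for all }w\in\partial O. \tag{4}$$
*The limits may be $-\infty$.*

The condition $n\ge2$ is needed: for $n=1$, take $\Omega=[0,\infty)$ and $V(h)=\{0\}$.

*Proof.* Assume the axioms. Suppose $q\in\Omega$ has $q_i=0$. Apply (L) at $(q)$ to the unit vectors $a=e_j$ and $b=e_i$, where $j\ne i$. Axiom (B) forces $\beta=0$. Then $e_j$ and $0$ are both valid trades, contrary to (N). Hence $\Omega=O$, and by (S) every $R_q$ lies in $O$.

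The function $\varphi$ of Lemma 3 is positive, since $\varphi(q)\mathbf 1\in R_q$. The proof of (b), with $t>0$ and all sets intersected with $O$, shows that it is an admissible potential.

Let $w\in\partial O$ and $t>0$. Since $w-f_{t\mathbf 1}(w)\mathbf 1\in O$, we have $f_{t\mathbf 1}(w)<0$. By (3), $0<\varphi(w+s\mathbf 1)<t$ for all small $s>0$. So every limit in (4) is $0$.

Conversely, (S) and (B) are immediate, and (N), (P), (D) follow as in Lemma 2. For (L), let $x=q_h$. The ray $x+a-\beta b$, $\beta\ge0$, first meets $\partial O$ at some point $w$, when $\beta=\beta_0>0$. The right side of (4) is at most $\varphi(x/2)<\varphi(x)$, so $\varphi(w+s\mathbf 1)<\varphi(x)$ for some $s>0$. For $\beta$ slightly below $\beta_0$ we have $x+a-\beta b\le w+s\mathbf 1$, and hence
$$\varphi(x+a-\beta b)<\varphi(x)<\varphi(x+a).$$
The intermediate value theorem finishes the proof. ∎

### Part (b) is sharp

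It is conjectured in [FPW] that the potential in (b) cannot always be chosen concave. The underlying phenomenon is classical [F]. Here is an example in this setting.

The function
$$\varphi(x)=\min\{x_1+x_2,\ e^{x_1+2x_2}\}$$
is admissible on $\mathbb R^2$ and vanishes on the line spanned by $v=(1,-1)$. Suppose a concave $\psi$ has the same level sets. Then for all $x$ and all real $s$,
$$\psi(x+sv)\ge\tfrac12\psi(2x)+\tfrac12\psi(2sv)=\tfrac12\psi(2x)+\tfrac12\psi(0).$$
A concave function on $\mathbb R$ that is bounded below is constant. So $\psi$, and hence $\varphi$, is constant on each line parallel to $v$. This contradicts $\varphi(1,0)=1$ and $\varphi(3,-2)=1/e$.

## 5. The three conventions are necessary

**The zero trade.** Observation 2 of [FPW] asserts that (N) and (L) imply $0\in V(h)$. This fails even under all the axioms of part (b). Let $\sigma(x)=\sum_i x_i$ and $\Omega=\mathbb R^n$, and set
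$$R(h)=\{x:\sigma(x)=\lfloor\sigma(q_h)\rfloor\}.$$
Axioms (N), (P) and (S) are clear. Axiom (L) holds with $\beta=(\sigma(a)+\sigma(q_h)-\lfloor\sigma(q_h)\rfloor)/\sigma(b)$. In (D), the first trade gives $\sigma(a)\le\sigma(b)$, so $\sigma(b)>0$. The second gives $\alpha\sigma(a)=\beta\sigma(b)$, so $\beta\le\alpha$.

Yet if $\sigma(q)\notin\mathbb Z$, the zero trade is invalid at $(q)$, so this is not a CFMM. Restricting to $\Omega=\{q\}$ gives the same counterexample for (a).

Lemma 1 does not use the convention. Without it, the market started at $q$ still agrees with the CFMM of $f_q$ at every history after the first trade.

**(S) does not imply (P).** The printed strong path independence axiom is (S) alone, and the proof of Lemma 10 in [FPW] asserts that it implies (P). Take $\Omega=\mathbb R^2$ and a fixed bid–ask spread:
$$V(h)=\{r:g(r)=0\},\qquad g(r)=\min\{r_1+2r_2,\ 2r_1+r_2\}.$$
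The zero trade is valid and (S) holds. Axiom (N) holds because $g$ is increasing. Axiom (L) holds because $g$ is continuous, $g(a)>0$, and $g(a-\beta b)\to-\infty$ as $\beta\to\infty$. In (D), we have $b\neq0$ and $g(\alpha a-\alpha b)=0=g(\alpha a-\beta b)$, so $\beta=\alpha$.

However, $(2,-1)$ and $(-1,2)$ are valid and their sum is not. So (P) fails, and this is not a CFMM.

**The case $a=b=0$.** If (D) allowed this case, every CFMM would violate it with $\alpha=1$ and $\beta=2$.

Every CFMM allows the zero trade and satisfies (P). The first two conventions therefore exclude only markets for which the conclusion is false. The third only weakens an axiom, and is needed for any CFMM to satisfy it.
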